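# A short proof of the normal approximation for edge counts in random intersection graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rybarczyk and Serafin proved a Kolmogorov and Wasserstein bound for symmetric $U$-statistics of any order. They used it to determine when the edge count of the random intersection graph $\mathcal G(n,m,p)$, with $p\le 0.1$, is asymptotically normal, and to bound the rate of convergence. We give a short proof of both theorems at full strength. It uses no Malliavin calculus, Hoeffding decomposition, product formula or clique covers. Beyond elementary probability, it needs only the textbook bounds on the solution of Stein's equation.

## 1. Results

Let $Z$ be standard normal. For a random variable $X$ with standardisation $W=(X-\mathbb EX)/\sqrt{\operatorname{Var}X}$, put
$$d(X)=\sup_\varphi|\mathbb E\varphi(W)-\mathbb E\varphi(Z)|,$$
where $\varphi$ ranges over the indicators $\mathbf 1_{(-\infty,z]}$ and the $1$-Lipschitz functions. This is the larger of the Kolmogorov and Wasserstein distances, and $d(X)\le2$.

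In the random intersection graph $\mathcal G(n,m,p)$ of [5], each vertex $u\in[n]=\{1,\dots,n\}$ receives a vector $Y_u\in\{0,1\}^m$. All $nm$ entries are independent Bernoulli$(p)$. Vertices $u,v$ are adjacent if $Y_{u,a}=Y_{v,a}=1$ for some attribute $a$. Write
$$q=(1-p^2)^m,\qquad \rho=1-q,\qquad N=n^2\rho q,$$
so that $\rho$ is the edge probability.

**Theorem 1.** *Let $X$ be the number of edges of $\mathcal G(n,m,p)$, where $n\ge2$, $m\ge1$ and $0<p\le0.1$. There is an absolute constant $C$ such that:*

*(a) $d(X)\le CN^{-1/4}$.*

*(b) If $mp^3\le1$, then*
$$d(X)\le C\Big(\frac1N+\frac1n+\frac1{m(1+np)}\Big)^{1/2}.$$

*(c) Along any sequence of such parameters, the standardised edge count converges in distribution to $Z$ if and only if $N\to\infty$.*

For the second theorem, let $Y_1,Y_2,\dots$ be i.i.d. in any measurable space. Integrals are taken against powers of their law, and $\|\cdot\|$ always denotes the $L^2$ norm. The contraction of symmetric kernels $f,g$ is
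$$(f*_b^ag)(x,y,z)=\int f(w,x,y)\,g(w,x,z)\,dw,$$
where $w$ has $a$ coordinates and $x$ has $b-a$. For a symmetric kernel $h$ of order $r$, define its centred marginals by
$$h_j(x_1,\dots,x_j)=\mathbb Eh(x_1,\dots,x_j,Y_{j+1},\dots,Y_r)-\mathbb Eh(Y_1,\dots,Y_r).$$
In particular $h_0=0$. We write $Y_S=(Y_i)_{i\in S}$.

**Theorem 2.** *Let $h\in L^4$ be symmetric of order $r\ge1$, and suppose that $X=\sum_{S\subseteq[n],\,|S|=r}h(Y_S)$ has variance $\sigma^2>0$. Then $d(X)\le C_r\delta$, where $C_r$ depends only on $r$ and*
$$\delta^2=\frac{n^{4r}}{\sigma^4}\Bigg[\sum_{0\le i<j\le r}\frac{\|h_j*_j^ih_j\|^2}{n^{3j-i}}+\sum_{1\le i<j\le r}\bigg(\frac{\|h_j*_i^ih_j\|^2}{n^{2j}}+\frac{\|h_j*_i^ih_i\|^2}{n^{j+i}}\bigg)\Bigg].$$

### Previous work

Both results are due to Rybarczyk and Serafin. Theorem 2 is [1, Theorem 2.1], stated there for random vectors with i.i.d. coordinates. Theorem 1 is [1, Theorem 2.2], stated there for $m\to\infty$ and with $1/m$ as the last term in (b). The smaller term $1/(m(1+np))$ is implicit in their argument, as noted in [2]. Earlier contraction bounds for $U$-statistics appear in [4, 11, 12].

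The proof in [1] encodes the $Y_i$ by uniform variables and expands $X$ in multiple stochastic integrals. It applies a Malliavin–Stein theorem from [4] and then converts the resulting degenerate kernels back to the $h_j$. For $mp^3\le1$, it estimates the contractions by a cancellation argument for clique covers, which relies on the separate paper [3]. The sequel [2] treats larger cliques using the same tools. I know of no other proof of the full statements.

### What is new

The contribution is the proof, which makes two simplifications.

1. **Theorem 2 follows from one overlap estimate** (Lemma 4), applied directly to the $h_j$. Every covariance in Stein's bound that involves $v$ indices is $O_r(\delta^2n^{-v})$, and there are $O_r(n^v)$ of them. No orthogonal expansion is needed.
2. **The clique-cover analysis is replaced by the expansion** $\lambda^m=1+m(\lambda-1)+O(m^2(\lambda-1)^2)$. It reduces the required cancellation to a graph with a single attribute, where the cancellation is immediate.

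As a by-product, Theorem 1 holds for all $n$ and $m$, without the hypothesis $m\to\infty$.

Several ingredients are known, although we prove them here. Resampling coordinates in Stein's method follows Chatterjee [7], and martingale versions appear in [10]. The monotonicity argument in Lemma 3 is that of Shao and Zhang [8]; see also [9, Theorem 4.1]. Inequality (5) is a discrete form of the Skorokhod isometry bound, used for a similar purpose in [4]. The Cauchy–Schwarz comparisons of contractions are standard [11, Lemma 2.4], as is counting by overlap pattern [14]. Non-edge probabilities are factorised over attributes in [1] for the variance and for $mp^3\ge1$, and similar calculations for signed triangles appear in [13].

## 2. A resampling bound

Let $Y=(Y_1,\dots,Y_n)$, and let $Y'$ be an independent copy. For $F=F(Y)$, let $F^i$ be $F$ with $Y_i$ replaced by $Y_i'$, and put $\Delta_iF=F-F^i$. Let $\mathbb E_i$ integrate out $Y_i$. Define
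$$\Gamma_i(F,G)=\tfrac12\mathbb E[\Delta_iF\,\Delta_iG\mid Y]=\tfrac12\big(FG-F\,\mathbb E_iG-G\,\mathbb E_iF+\mathbb E_i(FG)\big)\tag{1}$$
and $\Gamma(F)=\sum_j\Gamma_j(F,F)$.

Swapping $Y_i$ and $Y_i'$ preserves the joint law. Hence, if $D$ changes sign under this swap,
$$\mathbb E[DF]=\tfrac12\mathbb E[D\,\Delta_iF].\tag{2}$$

**Lemma 3.** *Let $W=W(Y)\in L^4$ have mean $0$ and variance $1$. Put*
$$V_i=W-\mathbb E_iW,\qquad M_i=\mathbb E[V_i\mid Y_1,\dots,Y_i],\qquad \Theta=\sum_i\Gamma_i(M_i,V_i).$$
*Then*
$$d(W)\le\sqrt{\operatorname{Var}\Theta}+28\Big(\sum_i\|\Gamma(M_i)\|\,\|\Gamma(V_i)\|\Big)^{1/2}.$$

*Proof.* Fix a test function $\varphi$. By [6, Lemmas 2.3 and 2.4], Stein's equation
$$f'(x)-xf(x)=\varphi(x)-\mathbb E\varphi(Z)$$
has a bounded, absolutely continuous solution with $|f'|\le1$. At a jump of $\varphi$, the equation defines $f'$. If $\varphi$ is $1$-Lipschitz, then $f'$ is $2$-Lipschitz, and we put $\psi(x)=2x$. If $\varphi$ is an indicator, then $xf(x)$ is increasing and $|xf(x)|\le1$, and we put $\psi(x)=xf(x)-\varphi(x)$. In both cases $\psi$ is nondecreasing and
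$$|f'(x)-f'(y)|\le|\psi(x)-\psi(y)|,\qquad\|\psi(W)\|\le2.\tag{3}$$

Put $D_i=\Delta_iM_i$ and $L_i=\Delta_iV_i=W-W^i$. The $M_i$ are the martingale differences of $W$, so $\sum_iM_i=W$. Also $\mathbb E_iM_i=0$, so $\mathbb E[D_i\mid Y]=M_i$. By (2),
$$\mathbb E[Wf(W)]=\tfrac12\sum_i\mathbb E[D_i\,\Delta_if(W)].$$
The same identity with $f(W)$ replaced by $W$ gives $\mathbb E\Theta=1$. By (3) and the monotonicity of $\psi$,
$$|\Delta_if(W)-L_if'(W)|\le|L_i|\,|\Delta_i\psi(W)|=L_i\,\Delta_i\psi(W).$$
Let $R_i=\mathbb E[\,|D_i|L_i\mid Y]$. Since $|D_i|L_i$ changes sign under the $i$th swap, (2) gives
$$\big|\mathbb E[Wf(W)-\Theta f'(W)]\big|\le\tfrac12\sum_i\mathbb E\big[|D_i|L_i\,\Delta_i\psi(W)\big]=\mathbb E\Big[\psi(W)\sum_iR_i\Big].$$
Stein's equation now yields
$$d(W)\le\sqrt{\operatorname{Var}\Theta}+2\Big\|\sum_iR_i\Big\|.\tag{4}$$

It remains to bound the last norm. The operators $\nabla_j=\mathrm{Id}-\mathbb E_j$ are commuting orthogonal projections, and the sign change gives $\nabla_iR_i=R_i$. Therefore
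$$\Big\|\sum_iR_i\Big\|^2=\sum_{i,j}\mathbb E[\nabla_jR_i\,\nabla_iR_j]\le\sum_{i,j}\|\nabla_jR_i\|^2.\tag{5}$$

Fix $i$. The term $j=i$ is at most $\mathbb E[D_i^2L_i^2]$. For $j\ne i$, let $\Delta_j$ act on functions of $(Y,Y_i')$ with $Y_i'$ held fixed. Then
$$|\Delta_j(|D_i|L_i)|\le|\Delta_jD_i|\,|L_i|+|D_i^j|\,|\Delta_jL_i|.$$
Jensen's inequality, followed by the $j$th swap in the second term, gives
$$\|\nabla_jR_i\|^2=\tfrac12\|\Delta_jR_i\|^2\le\mathbb E[(\Delta_jD_i)^2L_i^2]+\mathbb E[D_i^2(\Delta_jL_i)^2].$$

By (1) and $\mathbb E_iM_i=0$, we have $M_i^2\le2\Gamma(M_i)$. Since $D_i=M_i-M_i^i$ and $(x-y)^2\le2x^2+2y^2$, both
$$D_i^2\qquad\text{and}\qquad\sum_{j\ne i}\mathbb E[(\Delta_jD_i)^2\mid Y,Y_i']$$
are at most $K=4\Gamma(M_i)+4\Gamma(M_i)^i$. The same holds for $L_i$ with $K'=4\Gamma(V_i)+4\Gamma(V_i)^i$. Thus
$$\sum_j\|\nabla_jR_i\|^2\le3\,\mathbb E[KK']\le192\,\|\Gamma(M_i)\|\,\|\Gamma(V_i)\|.$$
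Insert this in (5) and (4), and note that $2\sqrt{192}<28$. ∎

## 3. Proof of Theorem 2

By centring and scaling $h$, assume that $X$ has mean $0$ and variance $1$. For $A\subseteq[n]$ with $|A|\le r$, put $\xi_A=h_{|A|}(Y_A)$. Then
$$X=\sum_{|S|=r}\xi_S,\qquad\mathbb E_k\xi_A=\xi_{A\setminus\{k\}}.$$
The letters $S,T$ always denote $r$-subsets of $[n]$.

**Lemma 4 (overlap estimate).** *If $S\cap T\ne\emptyset$, $A\subseteq S$, $B\subseteq T$ and $\emptyset\ne U\subseteq[n]$, then*
$$\big\|\mathbb E[\xi_A\xi_B\mid Y_U]\big\|\le\delta\,n^{|U|/2-|S\cup T|}.$$

*Proof.* Let $Q$ be the square of the left side, and put $\varepsilon=\delta n^{-2r}$. The claim is that $Q\le\varepsilon^2n^{|U|+2|S\cap T|}$.

An index outside $U$ that lies in exactly one of $A,B$ can be integrated out. So we may assume $A\triangle B\subseteq U$. Put
$$j=|A|,\qquad l=|B|,\qquad b=|A\cap B|,\qquad c=|A\cap B\cap U|.$$
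By symmetry, and since $h_0=0$, we may assume $j\ge l\ge1$. Now $Q=\|h_j*_b^{b-c}h_l\|^2$, and
$$j+l+c=(|A\triangle B|+c)+2b\le|U|+2|S\cap T|.\tag{6}$$
In each case below, the last inequality is read off from the definition of $\delta$.

- If $c\ge1$, apply Cauchy–Schwarz first in the $b-c$ integrated variables and then in the other $c$ shared variables:
$$Q\le\int(h_j*_j^{j-c}h_j)(h_l*_l^{l-c}h_l)\le\|h_j*_j^{j-c}h_j\|\,\|h_l*_l^{l-c}h_l\|\le\varepsilon^2n^{j+l+c}.$$

- If $c=0$ and $1\le b<l$, expand the square and use Fubini and Cauchy–Schwarz:
$$Q=\int(h_j*_{j-b}^{j-b}h_j)(h_l*_{l-b}^{l-b}h_l)\le\|h_j*_{j-b}^{j-b}h_j\|\,\|h_l*_{l-b}^{l-b}h_l\|\le\varepsilon^2n^{j+l}.$$

- If $c=0$ and $b=l<j$, then $Q=\|h_j*_l^lh_l\|^2\le\varepsilon^2n^{j+l}$.

- Otherwise $c=0$, and either $b=0$ or $A=B$. Then (6) is strict, because $S\cap T$ and $U$ are nonempty. By Cauchy–Schwarz,
$$Q\le\|h_j\|^2\|h_l\|^2\le\|h_j*_j^{j-1}h_j\|\,\|h_l*_l^{l-1}h_l\|\le\varepsilon^2n^{j+l+1}.$$

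In every case the claim follows from (6). ∎

*Proof of Theorem 2.* Apply Lemma 3 to $W=X$. Here
$$V_i=\sum_{S\ni i}(\xi_S-\xi_{S\setminus\{i\}}),\qquad M_i=\sum_{S\ni i}(\xi_{S\cap[i]}-\xi_{S\cap[i-1]}).$$

For $A\subseteq S$ and $B\subseteq T$, the variable $\Gamma_k(\xi_A,\xi_B)$ depends only on $Y_{S\cup T}$ and vanishes unless $k\in S\cap T$. By (1), it equals
$$\tfrac12\big(\xi_A\xi_B-\xi_A\xi_{B\setminus\{k\}}-\xi_{A\setminus\{k\}}\xi_B+\mathbb E_k(\xi_A\xi_B)\big).$$
Each of these four terms obeys the bound of Lemma 4. For the last one, this is because $\mathbb E_k$ commutes with $\mathbb E[\,\cdot\mid Y_U]$ and does not increase the norm.

By bilinearity, each of $\Theta$, $\Gamma(M_i)$ and $\Gamma(V_i)$ is a sum $\sum F_{S,T}$ over intersecting pairs $(S,T)$. Each $F_{S,T}$ is a signed sum of at most $4r$ variables $\Gamma_k(\xi_A,\xi_B)$ as above, so
$$\big\|\mathbb E[F_{S,T}\mid Y_U]\big\|\le8r\delta\,n^{|U|/2-|S\cup T|}\qquad(U\ne\emptyset).$$
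In $\Gamma(M_i)$ and $\Gamma(V_i)$, only pairs with $i\in S\cap T$ occur.

Take two summands $F=F_{S,T}$ and $F'=F_{S',T'}$, and let $U=(S\cup T)\cap(S'\cup T')$. If $U=\emptyset$, they are independent. Otherwise they are conditionally independent given $Y_U$, so both $|\mathbb E[FF']|$ and $|\operatorname{Cov}(F,F')|$ are at most
$$\big\|\mathbb E[F\mid Y_U]\big\|\,\big\|\mathbb E[F'\mid Y_U]\big\|\le(8r\delta)^2\,n^{-|S\cup T\cup S'\cup T'|}.$$

For each $v\le4r$, at most $16^vn^v$ quadruples $(S,T,S',T')$ have a union of size $v$. At most $16^vn^{v-1}$ of them contain a given index $i$. In the expansions of $\Gamma(M_i)^2$ and $\Gamma(V_i)^2$ we always have $i\in U$. Summing gives
$$\operatorname{Var}\Theta=O_r(\delta^2),\qquad\|\Gamma(M_i)\|^2+\|\Gamma(V_i)\|^2=O_r(\delta^2/n).$$
Lemma 3 now gives $d(X)=O_r(\delta)$. ∎

## 4. Proof of Theorem 1

All implied constants in this section are absolute. Since $d(X)\le2$, in proving (a) and (b) we may assume $N>1$. As $N\le n^2/4$, this forces $n\ge3$.

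### Reduction to three graphs

Let $J_{uv}=\prod_{a=1}^m(1-Y_{u,a}Y_{v,a})$ be the indicator that $uv$ is not an edge. Its mean is $q$. Since $\mathbb E[J_{12}J_{13}]=(1-2p^2+p^3)^m$,
$$\kappa:=\operatorname{Cov}(J_{12},J_{13})=q^2\big((1+\beta)^m-1\big),\qquad\beta=\frac{p^3(1-p)}{(1-p^2)^2}\ge0.9p^3.\tag{7}$$
Indicators of disjoint pairs are independent, so
$$\sigma^2=\binom n2\rho q+n(n-1)(n-2)\kappa\gtrsim N+n^3\kappa.\tag{8}$$

For a graph $H$ with $v(H)$ vertices, put $\mu(H)=\mathbb E\prod_{e\in E(H)}(J_e-q)$. Apply Theorem 2 with $r=2$, where $h_2(Y_u,Y_v)=q-J_{uv}$ and $h_1(x)=\int h_2(x,y)\,dy$. The squared norms of $h_1*_1^0h_1$, $h_2*_1^1h_2$ and $h_2*_1^1h_1$ are the values of $\mu$ at the star, the cycle and the path with four edges, respectively. Let $H$ range over these three graphs. Then
$$\sigma^4\delta^2=n^2\,\mathbb E(J_{12}-q)^4+n^3\,\mathbb E\big[(J_{12}-q)^2(J_{13}-q)^2\big]+\sum_Hn^{v(H)}\mu(H).$$

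The first term is at most $N$. Since $(J_e-q)^2=\rho q+(1-2q)(J_e-q)$, the second is at most $N^2/n+n^3\kappa$. By (8),
$$d(X)^2\lesssim\frac1N+\frac1n+\sum_H\frac{n^{v(H)}\mu(H)}{\sigma^4}.\tag{9}$$

### Reduction to one attribute

Write $x_u=Y_{u,1}$. For $I\subseteq E(H)$, let
$$\lambda_I=\mathbb E\prod_{uv\in I}\frac{1-x_ux_v}{1-p^2}.$$
The attributes are independent, so $\mathbb E\prod_{e\in I}J_e=q^{|I|}\lambda_I^m$. Hence
$$\mu(H)=q^4\sum_{I\subseteq E(H)}(-1)^{|I|}\lambda_I^m.\tag{10}$$

Let $k=|I|\le4$. Two distinct edges span at least three vertices. By Bonferroni's inequalities, both $\mathbb E\prod_{uv\in I}(1-x_ux_v)$ and $(1-p^2)^k$ therefore lie in $[1-kp^2,\,1-kp^2+6p^3]$. As $(1-p^2)^k\ge0.96$,
$$|\lambda_I-1|\le6.25\,p^3.\tag{11}$$

### The case $mp^3\le1$

By (11) and the binomial theorem, $\lambda_I^m=1-m+m\lambda_I+O(m^2p^6)$. The constant $1-m$ cancels in the alternating sum (10), leaving
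$$\frac{\mu(H)}{q^4}=m\,\mathbb E\prod_{uv\in E(H)}\frac{x_ux_v-p^2}{1-p^2}+O(m^2p^6).$$
Expand the product in the numerator. In each of its $16$ terms, every vertex $u$ of $H$ either appears through $x_u$ or is one of the two ends of an edge contributing $p^2$. So the expectation of each term is at most $p^{v(H)}$ in absolute value, and
$$\mu(H)\lesssim q^4\big(mp^{v(H)}+m^2p^6\big).$$

Put $s=np$. Bernoulli's inequality gives $\rho/q=(1-p^2)^{-m}-1\ge mp^2$ and, by (7), $\kappa\ge0.9q^2mp^3$. Thus (8) gives $\sigma^2\gtrsim q^2ms^2(1+s)$. Since $v(H)\in\{4,5\}$,
$$\frac{n^{v(H)}\mu(H)}{\sigma^4}\lesssim\frac{m(s^4+s^5)+m^2s^6/n}{m^2s^4(1+s)^2}\le\frac1{m(1+s)}+\frac1n.$$
With (9), this proves (b).

We have $1<N\le n^2$, and also $N\le n^2mp^2\le(ms)^2$. So each of the three terms in (b) is at most $N^{-1/2}$, which proves (a) in this case.

### The case $mp^3>1$

Now $(1+\beta)^m\ge1.9$, so (7) and (8) give
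$$\sigma^4\gtrsim n^6q^4(1+\beta)^{2m}\ge n^6q^4(1+1.8p^3)^m.$$
By (10) and (11), $\mu(H)\le16q^4(1+6.25p^3)^m$. Using $5p\le\frac12$ and $q\le e^{-mp^2}$, we obtain
$$\frac{n^{v(H)}\mu(H)}{\sigma^4}\lesssim\frac{(1+5p^3)^m}{n}\le\frac{e^{mp^2/2}}n\le\frac1{n\sqrt q}\le N^{-1/2}.$$
With (9), this completes the proof of (a).

### The normality criterion

If $N\to\infty$, convergence follows from (a).

Conversely, suppose that $N\le K$ along a subsequence, for some constant $K$. Since $\min(\rho,q)\le2\rho q$, one of the nonnegative integer variables $X$ and $\binom n2-X$ has mean at most $K$. By Markov's inequality, it lies in $[0,2K]$ with probability at least $\frac12$. Hence $X$ has an atom of mass at least $1/(4K+2)$, and the Kolmogorov distance from its standardisation to $Z$ is at least $1/(8K+4)$. Convergence in distribution to a continuous law implies uniform convergence of the distribution functions, so asymptotic normality fails. This proves (c). ∎
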